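# ASYMPTOTIC NORMALITY WITHOUT RATES OF CONVERGENCE FOR PANEL COUNT DATA WITH COVARIATES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Wellner and Zhang on asymptotic normality of the maximum likelihood and maximum pseudo-likelihood estimators of the regression parameter in the proportional mean model for panel count data. One argument covers both estimators. It uses consistency, the Donsker theorem for intervals and the inequality $1/x\ge 2-x$. No rate of convergence for the baseline mean function is needed, and second moments replace exponential moments.

When the observation times depend on the covariates, the published statement needs two corrections: its covariance formula can be wrong, and it omits a regularity condition on the least favorable direction. We give a counterexample for each point and prove the corrected theorem. The published conclusion follows unchanged when the observation times are independent of the covariates, and more generally whenever the score equation asserted in the original proof holds.

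**1. Introduction.** Let $\mathbb N$ be a counting process and $Z\in\mathbb R^d$ a covariate vector, related by the proportional mean model

$$E\{\mathbb N(t)\mid Z\}=e^{\beta_0^TZ}\Lambda_0(t).\tag{1.1}$$

The process is seen only at times $0=T_{K,0}<T_{K,1}<\dots<T_{K,K}\le\tau$. Given $Z$, the number $K$ and the times $\underline T_K$ are independent of $\mathbb N$. The data are $n$ independent copies of $X=(Z,K,\underline T_K,\mathbb N(T_{K,1}),\dots,\mathbb N(T_{K,K}))$.

Wellner and Zhang [13] studied two estimators of $(\beta_0,\Lambda_0)$ based on a working Poisson model, one of them the pseudo-likelihood estimator of Zhang [15]. Their main result, Theorem 3.3 of [13], says that both estimators of $\beta_0$ are asymptotically normal, whether or not $\mathbb N$ is Poisson. Their proof first obtains the rate $n^{-1/3}$ from bracketing entropy in the Bernstein norm and an interpolation inequality. It then checks the six hypotheses of a general theorem on $M$-estimators. Later work by Lu, Zhang and Huang [4] on spline estimators, and by Sun, Guo, Li, Tu and Sun [9] on time-varying covariates, also establishes a rate before normality. For likelihood inference with random effects, see Zeng and Lin [14].

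The rate serves to bound a quadratic remainder in the score equation. We avoid estimating that remainder. Adding a large multiple of $\Lambda_0$ to the least favorable direction, or to its negative, gives a nondecreasing function. In such a direction the score at the estimator is nonpositive, and the remainder has a sign that allows it to be dropped. What is left is linear in the estimated baseline, so consistency is enough.

Bounding the score by one-sided perturbations built from the true parameter is an idea of Nickl [5], adapted to the Grenander estimator by Söhl [8], Lemma 1. Those papers go on to use rates of convergence. The new step here is the use of the sign of the remainder. Van der Vaart [11] dispensed with rates in certain mixture models by a different mechanism, the exact unbiasedness of the efficient score.

Theorem 3.3 of [13] is false in the generality in which it is printed, so we prove it in corrected form. The least favorable direction has to be defined as a projection, as in Huang, Zhang and Hua [3]; it is also defined implicitly in [9]. It must also satisfy some regularity condition, and we use a Lipschitz condition. Both corrections are vacuous when $(K,\underline T_K)$ is independent of $Z$. In all other respects our hypotheses are weaker than those of [13]. We neither use nor reprove the almost sure consistency and rate theorems of that paper.

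Section 2 puts the two estimators in a common notation. Section 3 states the results, and Section 4 gives the counterexamples. The results are proved in Section 5, using the lemmas of Section 6. Section 7 verifies the second counterexample and is not needed for the theorems.

**2. The two estimators in a common notation.** Attach to each subject $K$ intervals $(U_j,V_j]$, where $V_j=T_{K,j}$ and $U_j$ depends on the method.

*Maximum pseudo-likelihood.* Take $U_j=0$.

*Maximum likelihood.* Take $U_j=T_{K,j-1}$.

For a function $f$ on $[0,\tau]$ with $f(0)=0$, put $\Delta f=f(V)-f(U)$, suppressing the index $j$. Let $Y=\Delta\mathbb N$. For quantities $\xi_j=\xi_j(X)$ attached to the intervals, write

$$\mathbb Q_n\xi=\frac1n\sum_{i=1}^n\sum_{j=1}^{K_i}\xi_j(X_i),\qquad Q\xi=E\sum_{j=1}^K\xi_j(X).$$

Estimators appearing under $Q$ are held fixed. Let $\mu$ be the finite measure on $(0,\tau]$ given by $\int f\,d\mu=Qf(V)$, and let $\|f\|=\int|f|\,d\mu$. Each $U_j$ is $0$ or $V_{j-1}$, so $Q|f(U)|\le\|f\|$.

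Let $\mathcal R\subset\mathbb R^d$ be bounded and convex. Let $\mathcal F$ be the set of nondecreasing real functions on $[0,\tau]$ that vanish at $0$, and let $\mathcal F_M=\{\Lambda\in\mathcal F:\Lambda(\tau)\le M\}$. With either choice of intervals, the estimator $\hat\theta_n=(\hat\beta_n,\hat\Lambda_n)$ of [13] maximizes

$$\mathbb Q_n(Y\log m_\theta-m_\theta),\qquad m_\theta=e^{\beta^TZ}\Delta\Lambda,\tag{2.1}$$

over $\theta=(\beta,\Lambda)\in\mathcal R\times\mathcal F$. The function $\hat\Lambda_n$ is taken to be a right-continuous step function whose jumps are at observation times. A maximizer over $\mathcal R$ is also one over its closure, so we may assume that $\mathcal R$ is compact.

We write $m_0$ and $\hat m$ for $m_\theta$ at $\theta_0=(\beta_0,\Lambda_0)$ and at $\hat\theta_n$. By (1.1), $E(Y_j\mid Z,K,\underline T_K)=m_{0,j}$. The letter $C$ denotes constants, and probabilities are outer probabilities where necessary.

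**3. Large-sample theory: results.** Everything below applies to both estimators. We assume (1.1) and the following conditions.

D1. $\beta_0$ is interior to $\mathcal R$, $\Lambda_0\in\mathcal F$, $Z$ is bounded, and $1\le K\le k_0$ for a constant $k_0$.

D2. $E\{\mathbb N(\tau)^2\mid Z\}$ is bounded.

D3. $\Delta\Lambda_0\ge c$, $Q$-a.e., for some $c>0$.

D4. For $a\ne0$, $a^TZ$ is not $Q$-a.e. equal to a function of $(U,V)$.

REMARK 3.1. These follow from the hypotheses of Theorem 3.3 of [13], which are labeled C1–C14 there.

- D1 is contained in C1, C6 and C9, and D2 follows from the exponential moment condition C10.
- For the pseudo-likelihood, D3 follows from C8, which puts the observation times in $[\sigma,\tau]$ with $\Lambda_0(\sigma)>0$. For the likelihood we also use the separation of the times in C11 and the lower bound on $\Lambda_0'$ in C12.
- For D4, suppose that $a^TZ=\phi(U,V)$, $Q$-a.e. By C2 this identity also holds under the product of the marginal measure of $(U,V)$ and the law of $Z$. Fubini's theorem then makes $a^TZ$ constant, which C7 forbids.

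For the likelihood, [13] asks both that $\mu$ be absolutely continuous and that it have an atom at $\tau$. We use neither requirement, so it does not matter which is discarded.

THEOREM 3.1. *Under* D1–D4, $\hat\Lambda_n(\tau)=O_p(1)$ *and* $|\hat\beta_n-\beta_0|+\|\hat\Lambda_n-\Lambda_0\|=o_p(1)$.

The *least favorable direction* is the function $h\in L_2(\mu)^d$, with $h(0)=0$, that minimizes $Q\,m_0|Z-\Delta h/\Delta\Lambda_0|^2$. Each $f(V_j)$ is a sum of at most $k_0$ terms $\Delta f$, so $Q(\Delta f)^2$ and $\int f^2d\mu$ define equivalent norms. Hence $h$ exists and is unique, by the projection theorem. With $R=\Delta h/\Delta\Lambda_0$, it is characterized by

$$Q\{e^{\beta_0^TZ}(Z-R)\Delta f\}=0\qquad\text{for all }f\in L_2(\mu).\tag{3.1}$$

Define

$$A=Q\,m_0(Z-R)^{\otimes2},\qquad B=E\sum_{j,j'=1}^K C_{j,j'}(Z-R_j)(Z-R_{j'})^T,\tag{3.2}$$

where $C_{j,j'}=\operatorname{Cov}(Y_j,Y_{j'}\mid Z,K,\underline T_K)$. The matrix $B$ is finite by D2. The matrix $A$ is nonsingular by D3 and D4, because $R$ is a function of $(U,V)$. Finally, put

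$$S_n=\mathbb Q_n(Z-R)(Y-m_0),\qquad \rho_n=\mathbb Q_nR(Y-\hat m),\qquad e_n=n^{-1/2}+|\hat\beta_n-\beta_0|.$$

THEOREM 3.2. *Under* D1–D4,

$$A(\hat\beta_n-\beta_0)=S_n+\rho_n+o_p(e_n).\tag{3.3}$$

In particular, $\hat\beta_n-\beta_0=A^{-1}S_n+o_p(n^{-1/2})$ if and only if $\rho_n=o_p(n^{-1/2})$. To control $\rho_n$ we assume:

D5. There are a version of $h=(h_1,\dots,h_d)^T$ and a constant $L$ such that $L\Lambda_0\pm h_a\in\mathcal F$ for $a=1,\dots,d$.

THEOREM 3.3. *Under* D1–D5, $\rho_n=o_p(e_n)$ *and*

$$\sqrt n(\hat\beta_n-\beta_0)=A^{-1}\sqrt n\,S_n+o_p(1)\xrightarrow{d}N_d(0,A^{-1}BA^{-1}).$$

REMARK 3.2. Condition D5 says that the lines $\Lambda_0+\eta h_a$ stay in $\mathcal F$ for small $|\eta|$. When the times lie in $[\sigma,\tau]$ and $\Lambda_0'$ is bounded above and away from zero there, as in C8 and C12, it says just that $h$ is Lipschitz on $[\sigma,\tau]$. Assumptions with the same purpose are made by Huang [2] and Söhl [8].

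The matrices printed in [13] are those of (3.2) with $R$ replaced by

$$R_j^\dagger=\frac{E(Ze^{\beta_0^TZ}\mid K,U_j,V_j)}{E(e^{\beta_0^TZ}\mid K,U_j,V_j)}.$$

Here we read the misprinted outer product in their $B$ as in (3.2).

COROLLARY 3.4. *Assume* D1–D4. *The conclusion of Theorem* 3.3 *of* [13] *holds, with the matrices given there, in each of these cases:*

(i) $(K,\underline T_K)$ *is independent of* $Z$*, or more generally* $R^\dagger$ *is constant;*

(ii) $R^\dagger\Delta\Lambda_0=\Delta h^\dagger$ *for a function* $h^\dagger$ *of time that satisfies* D5;

(iii) *their matrix* $A$ *is invertible and* $\mathbb Q_nR^\dagger(Y-\hat m)=o_p(n^{-1/2})$.

REMARK 3.3. In verifying their condition A4, Wellner and Zhang assert that $\mathbb Q_nR^\dagger(Y-\hat m)=0$, by perturbing $\hat\Lambda_n$ in the direction $R^\dagger\hat\Lambda_n$. This is legitimate when $R^\dagger$ is constant. In general the perturbation need not be a function of time alone, and it need not preserve monotonicity. By (iii), our proof gives their conclusion in every case in which that assertion is true.

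**4. Two counterexamples.** In both examples $d=1$, $\mathcal R=[-1,1]$, $\beta_0=0$ and $Z=\pm1$. The last observation time is moved to $\tau$ with probability $p\in[0,1)$, independently of the other visit times. For $p=0$ the measure $\mu$ is absolutely continuous, and for $p>0$ it has an atom at $\tau$. Apart from this choice, all hypotheses of Theorem 3.3 of [13] hold. In particular, C2, C7, C13 and C14 hold because each value of $Z$ has conditional probability at least $1/4$ given the observation times.

4.1. *The covariance formula.* Let $\tau=4$ and let $W$ be uniform on $[1,2]$. Visits at $W$ and $W+1$ are each kept with probability $1/2$, independently. A last visit is always made, at $W+2$ or at $\tau$. Let $E(Z\mid K,\underline T_K)=(-1)^K/2$, and let $\mathbb N$ be an independent unit Poisson process.

The sign $(-1)^K$ has mean zero given $W$, the last visit time and either one of the two attendance indicators. Therefore

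$$E\{Zf(T_{K,K})\}=0\qquad\text{and}\qquad E\Big\{Z\sum_jf(T_{K,j})\Big\}=0$$

for every $f\in L_2(\mu)$. For both methods, then, (3.1) holds with $h=0$, and Theorem 3.3 applies with $(Z-R)^2=1$.

On the other hand, $R^\dagger=(-1)^K/2$ and $E\{(Z-R^\dagger)^2\mid K,\underline T_K\}=3/4$. Using $R^\dagger$ multiplies both $A$ and $B$ by $3/4$. For both estimators, the printed asymptotic variance is thus $4/3$ times the true one.

4.2. *The regularity condition.* Correcting the formula is not enough, since D5 cannot simply be deleted. When $K=1$ the two estimators coincide and $R=R^\dagger$.

PROPOSITION 4.1. *For each* $p\in[0,1)$ *there is a model as above, with* $K=1$*, in which* $\sqrt n(\hat\beta_n-\beta_0)$ *is not bounded in probability.*

The proof is in Section 7.

**5. Large-sample theory: proofs.** We begin with the first-order conditions for (2.1). The maximum is finite, so $\Delta\hat\Lambda_n>0$ on every observed interval with $Y>0$. Ratios with numerator $Y=0$ are read as $0$.

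Differentiate along $(1+\varepsilon)\hat\Lambda_n$, along $\hat\Lambda_n+\varepsilon f$ with $\varepsilon\ge0$, and in $\beta$. This gives

$$\mathbb Q_n(Y-\hat m)=0,\tag{5.1}$$

$$\mathbb Q_n\big(Y/\Delta\hat\Lambda_n-e^{\hat\beta_n^TZ}\big)\Delta f\le0\qquad\text{for all }f\in\mathcal F,\tag{5.2}$$

$$\mathbb Q_nZ(Y-\hat m)=0\qquad\text{if }\hat\beta_n\text{ is interior to }\mathcal R.\tag{5.3}$$

PROOF OF THEOREM 3.1. By (5.1), $\hat\Lambda_n(\tau)$ times the fraction of subjects observed at $\tau$ is at most $C\,\mathbb Q_nY$. Thus $\hat\Lambda_n(\tau)=O_p(1)$ if $\mu$ has an atom at $\tau$. Lemma 6.2 gives the same bound without the atom.

We may therefore work on $\Theta_M=\mathcal R\times\mathcal F_M$ for a fixed $M\ge\Lambda_0(\tau)$. By Helly's theorem and dominated convergence, $\Theta_M$ is compact for the semimetric $\|\theta-\theta'\|=|\beta-\beta'|+\|\Lambda-\Lambda'\|$.

We use Wald's argument with the midpoint device familiar from van de Geer [10]. Put

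$$s_\theta=\frac{m_\theta+m_0}{2m_0},\qquad g_\theta=Y\log s_\theta-m_0(s_\theta-1).$$

Concavity of the logarithm and the definition of $\hat\theta_n$ give $\mathbb Q_ng_{\hat\theta_n}\ge0$.

Next, $Qg_\theta=Q\,m_0(\log s_\theta-s_\theta+1)$ is negative unless $m_\theta=m_0$, $Q$-a.e. In that case $e^{(\beta_0-\beta)^TZ}=\Delta\Lambda/\Delta\Lambda_0$, so $\beta=\beta_0$ by D4. Then $\Delta\Lambda=\Delta\Lambda_0$, and hence $\|\Lambda-\Lambda_0\|=0$.

Since $s_\theta\ge1/2$ and $m_0$ is bounded away from zero, on $\Theta_M$ we have

$$|g_\theta-g_{\theta'}|\le C(1+Y)\{|\beta-\beta'|+|\Lambda-\Lambda'|(U)+|\Lambda-\Lambda'|(V)\}.$$

The $Q$-integral of the right side is at most $C\|\theta-\theta'\|$. By Lemma 6.1(a), its $\mathbb Q_n$-integral is at most $C\|\theta-\theta'\|+o_p(1)$, uniformly in $\theta$ and $\theta'$. The law of large numbers on finite nets now gives $\sup_{\Theta_M}|(\mathbb Q_n-Q)g_\theta|=o_p(1)$.

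By continuity and compactness, $Qg_\theta$ is bounded away from zero, and negative, on $\{\|\theta-\theta_0\|\ge\varepsilon\}$. Since $\mathbb Q_ng_{\hat\theta_n}\ge0$, consistency follows. $\square$

For the next two proofs write

$$x=\Delta\hat\Lambda_n/\Delta\Lambda_0,\qquad \bar m=e^{\hat\beta_n^TZ}\Delta\Lambda_0,\qquad\text{so that}\quad\hat m=\bar m\,x.$$

For every fixed $\xi$ with $Q\xi^2<\infty$,

$$(\mathbb Q_n-Q)\,\xi(x-1)=o_p(n^{-1/2}),\qquad \mathbb Q_n|\xi||x-1|=o_p(1).\tag{5.4}$$

To see this, note that $x-1=\{f_n(V)-f_n(U)\}/\Delta\Lambda_0$ with $f_n=\hat\Lambda_n-\Lambda_0$. The first statement is Lemma 6.1(b) applied to $\xi/\Delta\Lambda_0$. For the second, bound $|x-1|$ by $\{|f_n(U)|+|f_n(V)|\}/c$ and replace $\mathbb Q_n$ by $Q$ using Lemma 6.1(a). Then apply the Cauchy–Schwarz inequality, with $\int f_n^2d\mu\le\sup|f_n|\cdot\|f_n\|=o_p(1)$.

PROOF OF THEOREM 3.2. With probability tending to one, (5.3) holds, and then

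$$-\rho_n=\mathbb Q_n(Z-R)(Y-\hat m)=S_n-\mathbb Q_n(Z-R)m_0(x-1)-\mathbb Q_n(Z-R)(\bar m-m_0)x.$$

By (3.1) with $f=\hat\Lambda_n-\Lambda_0$, we have $Q(Z-R)m_0(x-1)=0$. The middle term on the right is therefore $o_p(n^{-1/2})$, by (5.4).

In the last term, $\bar m-m_0=m_0Z^T(\hat\beta_n-\beta_0)+O(|\hat\beta_n-\beta_0|^2)$ uniformly. By (5.4) and the law of large numbers, that term equals

$$\{Q\,m_0(Z-R)Z^T+o_p(1)\}(\hat\beta_n-\beta_0).$$

Taking $f=h_a$ in (3.1) shows that $Q\,m_0(Z-R)R^T=0$. Hence $Q\,m_0(Z-R)Z^T=A$, and (3.3) follows. $\square$

PROOF OF THEOREM 3.3. Fix a coordinate $a$ and a sign. Let $f=L\Lambda_0\pm h_a\in\mathcal F$, and let $w=\Delta f/\Delta\Lambda_0=L\pm R_a$. By D5, $0\le w\le2L$. Use (5.2), and then $1/x\ge2-x$ together with $wY\ge0$:

$$\begin{aligned}0\ \ge\ \mathbb Q_nw\,(Y/x-\bar m)\ &\ge\ \mathbb Q_nw\,\{Y(2-x)-\bar m\}\\&=\ \mathbb Q_nw\,(Y-\hat m)-\mathbb Q_nw\,(Y-\bar m)(x-1).\end{aligned}$$

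By (5.1), $\mathbb Q_nw(Y-\hat m)=\pm\rho_{n,a}$. Consequently

$$\pm\rho_{n,a}\le\mathbb Q_nw(Y-m_0)(x-1)+C|\hat\beta_n-\beta_0|\,\mathbb Q_n|x-1|.\tag{5.5}$$

Since $m_0$ is the conditional mean of $Y$, we have $Qw(Y-m_0)(x-1)=0$. By (5.4), the right side of (5.5) is $o_p(e_n)$. This holds for both signs, so $\rho_n=o_p(e_n)$.

Now (3.3) reads $A(\hat\beta_n-\beta_0)=S_n+o_p(e_n)$. The vector $S_n$ is an average of i.i.d. vectors with mean zero and covariance $B$. As $A$ is nonsingular, $e_n=O_p(n^{-1/2})$, and the central limit theorem finishes the proof. $\square$

PROOF OF COROLLARY 3.4. The quantity $R^\dagger$ is bounded, and $E\{e^{\beta_0^TZ}(Z-R_j^\dagger)\mid K,U_j,V_j\}=0$ on $\{j\le K\}$. Hence $R^\dagger$ satisfies (3.1), and $Q\,m_0(Z-R^\dagger)R^{\dagger T}=0$.

In case (ii) it follows that $h=h^\dagger$ and $R=R^\dagger$, so Theorem 3.3 applies. Case (i) is case (ii) with $h^\dagger=R^\dagger\Lambda_0$. Apart from square integrability, the proof of Theorem 3.2 used only these two orthogonality relations. Thus (3.3) also holds with $R^\dagger$ in place of $R$, which gives (iii). $\square$

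**6. Two technical lemmas.** The only fact we need from empirical process theory is the classical Donsker theorem for intervals. If $(\xi,T)$ is a pair of real random variables with $E\xi^2<\infty$, then the class $\{\xi1_I(T):I\text{ an interval}\}$ is Donsker. Indeed, it is a VC class with a square integrable envelope; see van der Vaart and Wellner [12], Theorems 2.5.2 and 2.6.7 and Lemma 2.6.18.

LEMMA 6.1. *Suppose that* $K\le k_0$ *and* $Q\xi^2<\infty$*, and let* $T$ *be* $U$ *or* $V$*. Let* $\mathcal G_M$ *consist of the functions* $\Lambda-\Lambda'$ *and* $|\Lambda-\Lambda'|$ *with* $\Lambda,\Lambda'\in\mathcal F_M$*.*

(a) $\sup_{f\in\mathcal G_M}|(\mathbb Q_n-Q)\xi f(T)|=O_p(n^{-1/2})$.

(b) *If* $\Lambda_n\in\mathcal F$ *is random,* $\Lambda_n(\tau)=O_p(1)$ *and* $\|\Lambda_n-\Lambda_0\|=o_p(1)$*, then* $(\mathbb Q_n-Q)\xi(\Lambda_n-\Lambda_0)(T)=o_p(n^{-1/2})$.

PROOF. Let $\omega_n(\delta)$ be the supremum of $\sqrt n|(\mathbb Q_n-Q)\xi1_I(T)|$ over intervals $I\subset[0,\tau]$ with $Q1_I(T)\le\delta$. Apply the Donsker theorem for each $j\le k_0$, setting $(\xi_j,T_j)=(0,-1)$ when $j>K$. Tightness and asymptotic equicontinuity give

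$$\omega_n(k_0)=O_p(1),\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\{\omega_n(\delta)>\varepsilon\}=0\quad\text{for all }\varepsilon>0.$$

The sets $\{\Lambda>y\}$ and $\{\Lambda'>y\}$ are nested, and their symmetric difference $I_y$ is an interval. Each $f\in\mathcal G_M$ therefore has the form $f=\int_0^M\pm1_{I_y}\,dy$, with the sign depending on $y$, and $|f|=\int_0^M1_{I_y}\,dy$. This proves (a).

Moreover, $\int_0^MQ1_{I_y}(T)\,dy\le\|f\|$. So the levels $y$ with $Q1_{I_y}(T)>\delta$ have Lebesgue measure at most $\|f\|/\delta$, and

$$\sqrt n\,|(\mathbb Q_n-Q)\xi f(T)|\le M\omega_n(\delta)+\omega_n(k_0)\|f\|/\delta.$$

For (b), apply this on the event $\{\Lambda_n(\tau)\le M\}$. Let $n\to\infty$, then $\delta\downarrow0$, then $M\to\infty$. $\square$

The next lemma is needed only if the assumption of an atom at $\tau$ is dropped.

LEMMA 6.2. *Under* D1–D3, $\hat\Lambda_n(\tau)=O_p(1)$.

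PROOF. List the subjects in decreasing order of their last observation times. Let $M_n$ be the largest of the running averages of their values of $\mathbb N(\tau)$. Given all covariates and observation times, these values are independent with bounded second moments.

The Hájek–Rényi inequality [1] states that $P(\max_k|k^{-1}\sum_{i\le k}\zeta_i|\ge y)\le y^{-2}\sum_kk^{-2}E\zeta_k^2$ for independent centered $\zeta_i$. It gives $M_n=O_p(1)$.

Let $s$ be a jump point of $\hat\Lambda_n$. The jump can be decreased as well as increased, so (5.2) is an equality for $f=1_{[s,\tau]}$:

$$\mathbb Q_n\big(Y/\Delta\hat\Lambda_n-e^{\hat\beta_n^TZ}\big)1\{U<s\le V\}=0.$$

The subjects contributing to this sum are those with $T_{K,K}\ge s$, and each contributes between $1$ and $k_0$ terms. Hence some observed interval containing $s$ has $\Delta\hat\Lambda_n\le CM_n$.

Choose a minimal family of such intervals covering all jump points. By minimality no point lies in three of them, so by D3 there are at most $2\Lambda_0(\tau)/c$ intervals. Summing their increments gives $\hat\Lambda_n(\tau)\le CM_n$. $\square$

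**7. Verification of the second counterexample.** The construction uses random signs at many scales, in the manner of Ritov and Bickel [6].

PROOF OF PROPOSITION 4.1. Let $\tau=2$, and let the single observation time $V$ be uniform on $[1,2]$ or, with probability $p$, equal to $2$. Fix a nonzero $C^1$ function $\psi$ vanishing outside $(0,1)$, with $|\psi|,|\psi'|\le1/2$ and $\int\psi=0$. Put $\kappa=\int\psi^2$.

For $k\ge1$, divide $(1+2^{-k},1+2^{1-k}]$ into cells $I=(a_I,a_I+\ell_k]$ of length $\ell_k=2^{-24k}$, called the cells of level $k$. Let $\psi_I(t)=\psi((t-a_I)/\ell_k)$. Given signs $\epsilon_I$ and $\eta_k$, define on $[0,2]$

$$\phi_k=\sum_{I\text{ of level }k}\epsilon_I\psi_I,\qquad\Lambda_0(t)=\frac t3+\sum_k2^{-k}\ell_k\phi_k(t),\qquad r=\sum_k\eta_k\phi_k.$$

Then $\Lambda_0$ is $C^1$, with $1/12\le\Lambda_0'\le7/12$ and with values in $[1/3,2/3]$ on $[1,2]$. Also $|r|\le1/2$ and $r(2)=0$. Let $E(Z\mid V)=r(V)$, and let $\mathbb N(t)=1\{W\le\Lambda_0(t)\}$ with $W$ uniform on $(0,1)$ and independent of $(V,Z)$. Every choice of signs gives a model of the kind described in Section 4.

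*A consequence of tightness.* The max–min formula of isotonic regression ([7], Sections 1.4 and 1.5) gives, at each observation time $t$,

$$\hat\Lambda_n(t)=\max_{u\le t}\min_{v\ge t}\frac{\mathbb Q_nY1\{u\le V\le v\}}{\mathbb Q_ne^{\hat\beta_nZ}1\{u\le V\le v\}}.$$

Let $\tilde\Lambda_n\in\mathcal F_1$ be the step function obtained by replacing $\hat\beta_n$ with $0$ in this formula. It depends only on the pairs $(V_i,Y_i)$, and $|\hat m-\tilde\Lambda_n(V)|\le C|\hat\beta_n|$ at each observation.

Suppose that $\hat\beta_n=O_p(n^{-1/2})$. Then (5.3) gives $\mathbb Q_nZ\{Y-\tilde\Lambda_n(V)\}=O_p(n^{-1/2})$. The central limit theorem gives the same bound with $\Lambda_0$ in place of $\tilde\Lambda_n$. Subtracting and applying Lemma 6.1(a), we obtain

$$J_n\equiv\int_1^2r\,(\tilde\Lambda_n-\Lambda_0)\,dt=O_p(n^{-1/2}).\tag{7.1}$$

*Random signs.* Now let all the signs be independent and fair. Take $n=n_k=2^{54k}$ and let $k\to\infty$. Below, $I$ ranges over the cells of level $k$.

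The likelihood of the pairs $(V_i,Y_i)$ factors over cells. Given these pairs, the $\epsilon_I$ are therefore independent, with log-odds $\lambda_I$ equal to the log-likelihood ratio for $\epsilon_I=1$ against $\epsilon_I=-1$. Given the signs, $\lambda_I$ is a sum of $n$ i.i.d. terms. Each term is bounded by $C\ell_k$ and has mean and variance $O(\ell_k^3)$. Hence

$$E\lambda_I^4\le C\{(n\ell_k^3)^4+(n\ell_k^3)^2+n\ell_k^5\}\le C2^{-36k}.$$

There are at most $2^{24k}$ cells, so $\max_I|\lambda_I|=O_p(2^{-3k})$.

Put $c_I=\int\psi_I(t)\{\tilde\Lambda_n(t)-t/3\}\,dt$. Since $\int\psi_I=0$ and $\tilde\Lambda_n\in\mathcal F_1$, we have $\sum_I|c_I|\le2\ell_k$. With $G_j=\int\phi_j(\tilde\Lambda_n-\Lambda_0)\,dt$,

$$G_k=\sum_I\epsilon_Ic_I-\kappa4^{-k}\ell_k.$$

Conditionally on the pairs, couple the $\epsilon_I$ with independent fair signs $\epsilon_I'$ so that $\epsilon_I\ne\epsilon_I'$ has probability at most $|\lambda_I|$. The conditional mean of $|\sum_I(\epsilon_I-\epsilon_I')c_I|$ is then at most $4\ell_k\max_I|\lambda_I|=o_p(4^{-k}\ell_k)$. By symmetry, $\sum_I\epsilon_I'c_I\le0$ with probability at least $1/2$. Therefore

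$$P(|G_k|\ge\kappa4^{-k}\ell_k/2)\ge1/2-o(1).$$

Finally, $J_n=\sum_j\eta_jG_j$, and the $\eta_j$ are independent of the $G_j$. Given the $G_j$, the event $|J_n|\ge|G_k|$ thus has probability at least $1/2$. Since $\sqrt{n_k}\,4^{-k}\ell_k=2^k$,

$$P(\sqrt{n_k}\,|J_{n_k}|\ge\kappa2^{k-1})\ge1/4-o(1).$$

If (7.1) held for every choice of signs, this probability would tend to zero by bounded convergence. So for some choice of signs, $\sqrt n\,\hat\beta_n$ is not bounded in probability. $\square$
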